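\documentclass[10pt]{amsart}
\usepackage[a4paper,text={138mm,213mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Freely slicing good boundary links with labelled discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Cha, Kim and Powell that a good
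  boundary link with a homotopically trivial plus good basis is freely slice.
  Their Kirby calculus and their analysis of the surgery kernel are replaced by
  one gluing and an explicit lift to a tree. The same argument proves a more
  flexible slicing criterion.
\end{abstract}

\maketitle

\section{Introduction}

Topological surgery works in dimension four for all fundamental groups precisely
if every good boundary link is freely slice~\cite[p.~243]{FQ90}. Here an
$m$-component link $L$ is a \emph{good boundary link} if some homomorphism from
$\pi_1(S^3\sm L)$ to the free group $F=\langle x_1,\dots,x_m\rangle$ takes
meridians to the generators and has perfect kernel. It is \emph{freely slice} if
it bounds disjoint locally flat discs in $D^4$ such that meridians of $L$ freely
generate the fundamental group of the complement. A recent
preprint~\cite{Ope26} announces that disc embedding fails for nonabelian free
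groups, so it is worth understanding why the known slicing results hold.

Our purpose is to give a short proof of the following theorem, which contains
the earlier results of Freedman~\cite{Fre85,Fre88,Fre93} and of Freedman and
Teichner~\cite{FT95} on freely slicing links. The terms in it are defined below.

\begin{theoremalpha}[Cha--Kim--Powell \cite{CKP20}]
  \label{theorem:main}
  A good boundary link is freely slice whenever one of its Seifert surfaces
  carries a homotopically trivial\/$^+$ good basis.
\end{theoremalpha}

A \emph{Seifert surface} for $L$ will mean a disjoint union
$V=V_1\sqcup\dots\sqcup V_m$ of compact connected oriented surfaces in $S^3$
with $\partial V_k=L_k$. (Closed components, if one allows them, can be
discarded together with the curves on them.) Let $g$ be the total genus. For a
curve $c\subset V$, write $c^+$ and $c^-$ for its two normal push-offs, and let
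$\theta(c,c')=\lk(c^+,c')$ be the Seifert form. A \emph{geometric basis} is a
family $\{a_i,b_i\}_{i=1}^g$ of simple closed curves on $V$ that represents a
basis of $H_1(V;\Z)$, and whose members are disjoint except that $a_i$ crosses
$b_i$ transversely once. A link is \emph{homotopically trivial} if isotopies and
crossing changes of components with themselves turn it into an
unlink~\cite{Mil54}.

\begin{definition}[\cite{CKP20}]
  \label{definition:good}
  A geometric basis is \emph{good} if, for some ordering of the pairs,
  \begin{enumerate}[label=(\roman*)]
    \item $\theta(a_i,a_j)=0$ for all $i$ and $j$;
    \item $\theta(b_i,b_i)=0$ and $\{\theta(a_i,b_i),\theta(b_i,a_i)\}=\{0,1\}$
    for all $i$;
    \item $\theta(a_j,b_i)=\theta(b_i,a_j)=0$ for $i<j$.
  \end{enumerate}
  Let $b_i'\in\{b_i^+,b_i^-\}$ be the push-off with $\lk(a_i,b_i')=0$, and put
  $K=\bigsqcup b_i'$. The good basis is \emph{homotopically trivial\/$^+$} if
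  $K\sqcup a_j$ and $K\sqcup b_j$ are homotopically trivial for all~$j$.
\end{definition}

As in~\cite{FT95,CKP20}, we build a 4-manifold $W$ bounded by the zero surgery
on $L$, with $\pi_1(W)\cong F$, and remove its second homology using the
$\pi_1$-null embedding theorem of Freedman and Quinn. The work lies in finding
spheres to which that theorem applies. We take
\[
  W=D^4\cup_{V\times I}(H\times S^1),
\]
where $H$ is a union of handlebodies. Our spheres consist of immersed discs in
$D^4$ and of disjoint embedded pieces in $H\times S^1$. The universal cover of
$W$ contains one copy of $D^4$ for each element of $F$, so to lift the union of
the spheres it is enough to say which copy each disc goes to. The next
definition records such a choice.

\begin{definition}
  \label{definition:labelled}
  A \emph{labelled disc system} for a geometric basis consists of $3g$ smooth,
  properly immersed discs $\alpha_i$, $\beta_i^+$, $\beta_i^-$ in $D^4$, in
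  general position and bounded by $a_i$, $b_i^+$, $b_i^-$ respectively, together
  with a label $\ell(\delta)\in F$ for each of these discs $\delta$, such that
  \begin{enumerate}[label=(L\arabic*)]
    \item\label{item:edge} $\ell(\beta_i^-)=\ell(\beta_i^+)\,x_k$ whenever
    $b_i\subset V_k$;
    \item\label{item:disjoint} discs with different labels are disjoint.
  \end{enumerate}
\end{definition}

\begin{theoremalpha}
  \label{theorem:labelled}
  Let $\{a_i,b_i\}$ be a geometric basis on a Seifert surface for $L$, with
  $\theta(a_i,a_j)=0$ for all $i$ and $j$. If the basis has a labelled disc
  system, then $L$ is freely slice.
\end{theoremalpha}

A disc that meets no other disc can be given any label without
violating~\ref{item:disjoint}. The homotopically trivial$^+$ hypothesis provides
such a disc for each $b_i'$, and this is how Theorem~\ref{theorem:main} follows
in Section~\ref{section:discs}. Sections~\ref{section:slicing}
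and~\ref{section:W} prove Theorem~\ref{theorem:labelled}. We quote two deep
results, Theorems~\ref{theorem:FQ} and~\ref{theorem:Freedman}, both of which are
also quoted in~\cite{CKP20}. No result of~\cite{CKP20} is assumed.
Section~\ref{section:comparison} compares the proofs and says which ideas are
borrowed.

\section{Homotopically trivial$^+$ bases have labelled discs}
\label{section:discs}

The following is a form of \cite[Lemma~3.3]{CKP20}, which
extends~\cite[Lemma~3.2]{FT95}. The device of running a homotopy backwards comes
from~\cite[Section~3.4]{Kru15}, by way of the geometric proof in~\cite{CKP20}.

\begin{lemma}
  \label{lemma:discs}
  Let $K$ be a link, and let $c_1,\dots,c_n$, with $n\ge1$, be knots in
  $S^3\sm K$ such that each $K\sqcup c_j$ is homotopically trivial. Then $K$
  bounds a union $\Delta$ of pairwise disjoint, generically immersed discs in
  $D^4$ such that every $c_j$ is null-homotopic in $D^4\sm\Delta$.
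\end{lemma}

\begin{proof}
  Turn $K\sqcup c_j$ into an unlink by ambient isotopies and self-crossing
  changes, and let $T_j\subset S^3\times[0,1]$ be the trace of $K$ alone. Then
  $c_j\times0$ is null-homotopic in the complement of $T_j$. Moreover, any loop
  in $(S^3\sm K)\times0$ can be homotoped to level $1$ in the complement of
  $T_j$: carry it along with the isotopies, and before each crossing change push
  it off the ball in which the change occurs.

  Let $C_j\subset S^3\times[0,2]$ be the union of $T_j$ and its reflection in
  level $1$. It consists of disjoint immersed annuli from $K$ to $K$. By
  reflecting the homotopy just described, we see that any loop in $S^3\sm K$ at
  level $0$ is homotopic, in the complement of $C_j$, to the same loop at
  level~$2$.

  Stack $C_1,\dots,C_n$ in a collar of $\partial D^4$, and cap off with disjoint
  immersed discs for the homotopically trivial link $K$. This defines $\Delta$.
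  The loop $c_j$ passes unchanged through the layers of $C_1,\dots,C_{j-1}$ and
  contracts in the layer of~$C_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main} assuming
  Theorem~\ref{theorem:labelled}]
  Let $b_j''$ be the push-off of $b_j$ opposite to $b_j'$. It is isotopic to
  $b_j$ in $S^3\sm K$, so Lemma~\ref{lemma:discs} applies to $K$ and the $2g$
  knots $a_j$, $b_j''$. We obtain disjoint discs $\Delta_i$ bounded by the
  $b_i'$ and, by general position, immersed discs bounded by the $a_j$ and
  $b_j''$ that miss every $\Delta_i$. Give these last $2g$ discs the label~$1$.
  For $b_i\subset V_k$, give $\Delta_i$ the label $x_k$ if $b_i'=b_i^-$, and
  $x_k^{-1}$ if $b_i'=b_i^+$. Then \ref{item:edge} holds, and
  \ref{item:disjoint} holds because $\Delta_i$ meets no other disc. Since
  $\theta(a_i,a_j)=0$ for a good basis, Theorem~\ref{theorem:labelled} applies.
\end{proof}

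\section{Freely slicing a link using $\pi_1$-null spheres}
\label{section:slicing}

A subset $Y$ of a 4-manifold $W$ is \emph{$\pi_1$-null} if every loop in $Y$ is
null-homotopic in $W$. A \emph{transverse pair} is the plumbing of two copies of
$S^2\times D^2$ at one point. It is $S^2\times S^2$ with an open ball removed,
so its boundary is $S^3$. An \emph{immersed union of transverse pairs} in $W$ is
obtained from finitely many transverse pairs by making further plumbings and
embedding the result in $W$. It has \emph{algebraically trivial intersections}
if the further plumbings can be paired by immersed Whitney discs in $W$, whose
interiors may meet anything.

\begin{theorem}[{Freedman--Quinn \cite[Theorem~6.1]{FQ90}}]
  \label{theorem:FQ}
  Suppose that a compact connected 4-manifold $W$ contains a $\pi_1$-null
  immersed union of $g$ transverse pairs with algebraically trivial
  intersections. Then $W$ is topologically $s$-cobordant, relative to its
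  boundary, to a 4-manifold $W'$ that contains $g$ disjointly embedded
  transverse pairs.
\end{theorem}

\begin{theorem}[Freedman \cite{Fre82}]
  \label{theorem:Freedman}
  A compact contractible topological 4-manifold with boundary $S^3$ is
  homeomorphic to~$D^4$.
\end{theorem}

Write $M_L$ for the zero framed surgery on $L$. The next proposition is proved
in Section~\ref{section:W}.

\begin{proposition}
  \label{proposition:W}
  Under the hypotheses of Theorem~\ref{theorem:labelled}, there are a compact
  connected oriented smooth 4-manifold $W$ and oriented immersed spheres
  $A_1,B_1,\dots,A_g,B_g$, in general position in its interior, such that
  \begin{enumerate}[label=\textup{(\arabic*)}]
    \item\label{item:W} $\partial W=M_L$, meridians of $L$ freely generate
    $\pi_1(W)$, and $\chi(W)=1-m+2g$;
    \item\label{item:form} the integral homological intersection numbers are
    $A_i\cdot A_j=B_i\cdot B_j=0$ and $A_i\cdot B_j=\delta_{ij}$, for all $i$
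    and~$j$;
    \item\label{item:null} the union $Y$ of the spheres is $\pi_1$-null in~$W$.
  \end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem:labelled} assuming
  Proposition~\ref{proposition:W}]
  Add local kinks until the signs of the self-intersection points of each sphere
  sum to zero. This happens in small balls, and preserves \ref{item:form}
  and~\ref{item:null}. The homological self-intersection of an immersed sphere
  is its normal Euler number plus twice that sum, so all the normal bundles are
  now trivial. Single out one positive point of $A_i\cap B_i$ for each $i$. A
  regular neighbourhood of $Y$ is then a $\pi_1$-null immersed union of $g$
  transverse pairs. The remaining intersections of any two of the spheres, or of
  a sphere with itself, can be grouped in pairs of opposite sign,
  by~\ref{item:form}. A Whitney circle for such a pair lies in $Y$. So
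  by~\ref{item:null} it bounds an immersed disc, whose framing can be corrected
  by boundary twisting~\cite[Section~1.3]{FQ90}. Thus the intersections are
  algebraically trivial.

  Let $W'$ be given by Theorem~\ref{theorem:FQ}. Shrink the embedded transverse
  pairs slightly, so that their boundaries are bicollared, and replace each of
  them by a 4-ball. The resulting manifold $X$ has boundary $M_L$, its
  fundamental group is still freely generated by meridians, and
  $\chi(X)=\chi(W)-2g=1-m$.

  Attach $m$ 2-handles to $X$ along the surgery solid tori of $M_L$, so as to
  undo the surgery. We get a manifold $\widehat X$ with boundary $S^3$, in which
  the cocores are disjoint locally flat discs bounded by $L$. The attaching
  circles are meridians, so $\widehat X$ is simply connected. By duality
  $H_3(\widehat X)=0$ and $H_2(\widehat X)$ is free. As $\chi(\widehat X)=1$, it
  follows that $\widehat X$ is contractible. Theorem~\ref{theorem:Freedman}
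  gives a homeomorphism $\widehat X\cong D^4$, and by coning we may take it to
  be the identity on $S^3$. The complement of the cocores deformation retracts
  to $X$, so $L$ is freely slice.
\end{proof}

\section{Construction of the 4-manifold and the spheres}
\label{section:W}

We now prove Proposition~\ref{proposition:W}. Put $S^1=\R/6\Z$ and
$I=[-2,2]\subset S^1$. Choose a bicollar $V\times I\subset S^3$ with
$V=V\times0$ and $b_i^\pm=b_i\times\{\pm1\}$. Cap off $V_k$ with an abstract
disc $D_k$. The curves $a_i\subset V_k$ cut $V_k\cup D_k$ into a connected
planar surface, so $V_k\cup D_k$ bounds a handlebody $H_k$ in which these curves
bound disjoint discs $d_i$. Let $H=\bigsqcup H_k$ and $D=\bigsqcup D_k$. Then
$V\times I$ lies both in $\partial D^4$ and in $\partial H\times S^1$, and we
define
\[
  W=D^4\cup_{V\times I}(H\times S^1),
\]
with corners smoothed. Let $G$ be the wedge of $m$ copies of $S^1/I$, and
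identify $\pi_1(G)$ with $F$. Define $p\colon W\to G$ by sending $D^4$ to the
wedge point and projecting $H_k\times S^1$ to the $k$th circle.

\begin{claim}
  \label{claim:W}
  The map $p$ induces an isomorphism on fundamental groups, and $W$
  satisfies~\ref{item:W}.
\end{claim}

\begin{proof}
  We have
  \[
    \partial W=\overline{S^3\sm(V\times I)}\;\cup\;(V\times[2,4])\;\cup\;
    (D\times S^1).
  \]
  The first piece is the exterior of $L$ cut open along $V$, and the second
  rejoins the two sides of the cut. Together they form the exterior of $L$, with
  meridians $\{\mathrm{pt}\}\times S^1$ and zero framed longitudes
  $L_k\times\{\mathrm{pt}\}$. The third piece fills in these longitudes. Hence
  $\partial W=M_L$.

  Since $\pi_1(V_k)\to\pi_1(H_k)$ is onto, the Seifert--van Kampen theorem shows
  that attaching $H_k\times S^1$ adds a free factor
  $(\pi_1(H_k)\times\Z)/\langle\!\langle\pi_1(V_k)\rangle\!\rangle\cong\Z$,
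  generated by the circle direction. So $p_*$ is an isomorphism. It takes the
  $k$th meridian, based by a path in the connected set
  $\overline{S^3\sm(V\times I)}$, to $x_k$. Finally,
  $\chi(W)=\chi(D^4)+\chi(H\times S^1)-\chi(V)=1-m+2g$.
\end{proof}

In $\partial H\times S^1$, the annulus $b_i\times[1,5]$ runs from $b_i^+$ to
$b_i^-$ the long way round the circle. Push its interior into the interior of
$H\times S^1$, along a collar of $\partial H$ and without changing the $S^1$
coordinate. Call the result $R_i$. These annuli are disjoint from one another,
because the $b_i$ are, and they miss $H\times0$. Using the discs of the labelled
system, define immersed spheres
\[
  A_i=\alpha_i\cup(d_i\times0),\qquad B_i=\beta_i^+\cup R_i\cup\beta_i^-.
\]
The pieces $d_i\times0$ and $R_i$ are embedded and pairwise disjoint, so
\emph{every double point of $Y=\bigcup(A_i\cup B_i)$ lies in $D^4$}.

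\begin{claim}
  The spheres can be oriented so that \ref{item:form} holds.
\end{claim}

\begin{proof}
  Let $\bar b_j$ be the curve $b_j$ pushed slightly into the interior of $H$.
  Then $B_j$ is homologous to the torus $\bar b_j\times S^1$, since it differs
  from $b_j\times S^1$ by a cycle in $D^4$. These tori are disjoint, and each is
  disjoint from a parallel copy of itself, so $B_i\cdot B_j=0$. The torus
  $\bar b_j\times S^1$ meets $A_i$ in $(\bar b_j\cap d_i)\times0$, which is one
  transverse point if $i=j$ and is empty otherwise. So $A_i\cdot B_j=\delta_{ij}$
  for suitable orientations. To compute $A_i\cdot A_j$, slide $d_i\times0$ to
  $d_i\times1$, dragging the boundary of $\alpha_i$ to $a_i^+$. All
  intersections with $A_j$ now lie in $D^4$, so
  $A_i\cdot A_j=\pm\lk(a_i^+,a_j)=0$.
\end{proof}

\begin{claim}
  The union $Y$ is $\pi_1$-null in $W$.
\end{claim}

\begin{proof}
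  The universal cover $\widetilde G$ is the tree with vertex set $F$ and an edge
  from $w$ to $wx_k$ for each $w$ and $k$. We lift $p|_Y$ to $\widetilde G$. Send
  each disc $\alpha_i$, $\beta_i^\pm$ to the vertex given by its label. This is
  consistent by~\ref{item:disjoint}. Send $d_i\times0$ to $\ell(\alpha_i)$. If
  $b_i\subset V_k$, then $p$ maps $R_i$ once round the $k$th circle as we go
  from $b_i^+$ to $b_i^-$. By~\ref{item:edge}, we can lift this map to the edge
  from $\ell(\beta_i^+)$ to $\ell(\beta_i^-)$. The pieces of $Y$ have no other
  overlaps, so the lift is well defined and continuous.

  Thus $p|_Y$ factors through a tree. By Claim~\ref{claim:W}, every loop in $Y$
  is null-homotopic in~$W$.
\end{proof}

This proves Proposition~\ref{proposition:W}, and with it
Theorems~\ref{theorem:labelled} and~\ref{theorem:main}.

\section{Comparison with previously known proofs}
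\label{section:comparison}

Slicing links by $\pi_1$-null surgery goes back to
Freedman~\cite{Fre85,Fre88,Fre93} and Freedman--Teichner~\cite{FT95}, and the
deduction in Section~\ref{section:slicing} is the usual one. Davis, Orson and
Park~\cite[Theorem~4.4]{DOP} extended Theorem~\ref{theorem:main} to homology
spheres, with a proof that they describe as essentially that of~\cite{CKP20}. A
related sufficient condition for sliceness is given by Freedman and
Krushkal~\cite{FK}.

The manifold $W$ is not new. It is the exterior of a pushed-in Seifert surface
with $H\times S^1$ glued in, and the introduction of~\cite{DOP} outlines the
argument of~\cite{CKP20} in these terms. Cycles made from an annulus and two
chains in $D^4$ are also familiar from computations of the intersection forms of
such exteriors; see for instance~\cite{Ko89}. Our contribution is to keep $D^4$
intact, to place all the double points inside it, and to verify $\pi_1$-nullity
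by labels. This shortens the proof in~\cite{CKP20} at four places.

\begin{enumerate}[label=(\arabic*)]
  \item In \cite[Section~5]{CKP20}, the sphere corresponding to $B_i$ is made by
  compressing a torus along discs bounded by $b_i'$ and by a parallel copy on
  the \emph{same} side of $V$. The remaining annulus meets the dual sphere, and
  this creates loops that might be essential. To rule that out, the parallel
  copy is carefully positioned, the 2-complex is cut down in stages, and an
  auxiliary arc is checked against the 1-handles. Our discs are attached on
  \emph{opposite} sides of $V$. The annuli then have no intersections, and the
  loops in question do not arise.

  \item The 4-manifold in~\cite{CKP20} is defined by a Kirby diagram, and handle
  slides are used to identify its boundary and locate the meridians. Here both
  are read off from the gluing.

  \item We neither compute $H_2(W)$ nor show that the spheres generate it. The
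  Euler characteristic suffices.

  \item The discs are found in~\cite{CKP20} either by Milnor group theory or by
  an induction that tracks annuli for all the curves at once. In
  Lemma~\ref{lemma:discs} only $K$ moves, and the other discs are chosen
  afterwards in its complement.
\end{enumerate}

\subsection{Bases that are not homotopically trivial$^+$}

Theorem~\ref{theorem:labelled} allows the discs bounded by $K$ to meet when their
labels agree, so it applies to more bases than Theorem~\ref{theorem:main} does.
For example, let $m=1$ and suppose that
$\theta(a_i,a_j)=\theta(b_i,b_j)=\theta(b_i,a_j)=0$ for all $i$ and $j$. This is
the case of minimal Seifert rank in the sense of~\cite{GT04}. Choose any discs
$\beta_i^+$ in general position. The fundamental group of the complement of
their union is generated by finitely many meridians, and a finger move makes two
given meridians commute~\cite{Cas86}. So we may assume that this group is
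abelian. The curves $a_j$ and $b_j^-$ have zero linking number with every
$b_i^+$, and hence bound immersed discs in the complement. Labelling the
$\beta_i^+$ by $1$ and the other discs by $x_1$ gives a labelled disc system.

The link $\bigsqcup b_i$ may here be the Borromean rings, in which case the
basis is not homotopically trivial$^+$. These knots have Alexander polynomial
one, so they were already known to be freely slice~\cite[Theorem~11.7B]{FQ90}.

\section{Questions}

\begin{enumerate}[label=(\arabic*)]
  \item Is there a link to which Theorem~\ref{theorem:labelled} applies, but
  which has no homotopically trivial$^+$ good basis on any Seifert surface? The
  example above only separates the two hypotheses for a fixed basis.
  \item Can the spheres of Section~\ref{section:W} be embedded in $W$ itself,
  without passing to an $s$-cobordant manifold?
\end{enumerate}

\end{document}
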